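\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Note}[Theorem]{Note}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{The reduction of elliptic systems to two equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
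\maketitle

\begin{abstract}
Let $P$ be a square system of linear differential equations with smooth
coefficients on a compact manifold. We assume that $P$ is elliptic in the
general sense of the normal symbol calculus, or merely that its Taylor series
at every point is nondegenerate. It is shown that $P$ has a global cyclic
vector. If $P$ acts between stably isomorphic bundles, then differential
substitutions with smooth coefficients transform it into a system of two
equations for two functions. The number two is optimal. In particular, every
oriented manifold of even dimension $\geq 6$ carries a $2\times2$ system with a
classical parametrix and nonzero index, although all $2\times 2$ systems which
are elliptic in the sense of Douglis and Nirenberg have index zero there.
The proof rests on the theorem that every finitely generated, formally torsion
module over the ring of differential operators is cyclic. It follows that this
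ring has stable rank at most two, and that stably isomorphic vector bundles of
rank $\geq 2$ are isomorphic by means of a differential operator. Finally, the
cyclicity theorem also holds on every smooth affine variety in characteristic
zero.
\end{abstract}

\tableofcontents
\medskip
\noindent{\bf keywords:} elliptic systems on manifolds, cyclic vectors, rings of
differential operators, stable rank, index

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A system of linear ordinary differential equations can be traded for one
equation of higher order in one unknown function. This is the cyclic vector
lemma, see {\sc Deligne} \cite{Del} and {\sc Katz} \cite{Kat}. If one may divide
by coefficients, a single unknown also suffices for determined systems of
partial differential equations, by the primitive element theorem of
differential algebra ({\sc Kolchin} \cite{Kol}). But the substitutions obtained
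in this way have poles, so they do not describe global solutions.

For elliptic systems on compact manifolds there is even a reason to expect that
no global reduction exists. By the index formula of {\sc Atiyah, Singer}
\cite{AS}, an elliptic system of two equations for two functions has index zero
as soon as the dimension is at least five. The same holds for ellipticity in the
sense of {\sc Douglis, Nirenberg} \cite{DN}. Thus a system with nonzero index
seems to need its many components. However, these notions of ellipticity are
not preserved by invertible differential substitutions. {\sc Pflaum} \cite{Pfl}
used the normal symbol to introduce a notion which is preserved: the complete
symbol has to be invertible for the product of the calculus, or equivalently,
the operator has to have a parametrix. He showed that this includes the systems
of Douglis and Nirenberg. The questions remain which further systems are gained,
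and whether the topological restrictions on the size of a system survive.

The strongest reduction theorems known to us come from ring theory.
{\sc Stafford} \cite{Sta} proved that one-sided ideals and finitely generated
torsion modules over the Weyl algebra are generated by two elements, and
conjectured that for torsion modules one element suffices.
{\sc Coutinho, Holland} \cite{CH} obtained three generators for ideals of
differential operators on smooth affine varieties. Power series coefficients
are treated by {\sc Caro-Tuesta, Levcovitz} \cite{CL}, and the meaning of such
results for linear systems is developed by {\sc Quadrat, Robertz} \cite{QR}.
All of this concerns Noetherian domains. For smooth coefficients there is the
theorem of {\sc Gromov} \cite[2.3.8]{Gro} that a generic underdetermined
operator has a differential right inverse, but it does not apply to a
prescribed system.

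In this paper we carry out the reduction for prescribed systems with smooth
coefficients on a compact manifold. We call a square system $P$ nondegenerate if
its Taylor series at each point is invertible over the skew field of formal
differential operators. Every differential operator which is elliptic in the
sense of \cite{Pfl} is nondegenerate, and so is every system which has a
noncharacteristic covector at each point. We show that the solutions of $Pf=0$
are then described by a single function which satisfies two equations
(Corollary \ref{scalar}). If $P$ acts between stably isomorphic bundles, it is
equivalent, right hand sides included, to a system of two equations for two
functions (Theorem \ref{reduction}). All substitutions are differential
operators with smooth coefficients on the whole manifold.

Consequently, in the general theory of ellipticity the $2\times2$ systems are
already universal among systems of differential equations for functions
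(Theorem \ref{elliptic}). They can have nonzero index in arbitrarily high
dimension, and a reduction to one equation is impossible in general
(Theorem \ref{index}).

Behind these results lies a cyclic vector theorem for modules over the ring of
differential operators with smooth coefficients (Theorem \ref{cyclic}). Its
proof also applies to smooth affine varieties (Theorem \ref{affine}). There it
shows that finitely generated torsion modules are cyclic and lowers the bound of
\cite{CH} for ideals to two. For the Weyl algebra this is the statement
conjectured by Stafford. We present that special case first to explain the
method, and claim no priority for it.

The method is to let the cyclic vector depend on parameters and to differentiate
its relations with respect to them, as in the classical proofs of primitive
element theorems. Two difficulties arise for smooth coefficients. There is no
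degree with which to count, so we count with Hilbert--Samuel multiplicities.
And flat functions make Taylor series at the points of the manifold
insufficient, so we take Taylor series at all prime ideals of smooth germs.
This requires a Sard theorem for prime ideals, which we derive from a division
formula of the type introduced by {\sc Berndtsson} \cite{Ber} and
{\sc Andersson} \cite{And}.

Let us also mention work in the opposite direction. {\sc Sato, Kashiwara}
\cite{SK} test the invertibility of analytic systems by a noncommutative
determinant, and {\sc Krupchyk, Seiler, Tuomela} \cite{KST} restore ordinary
ellipticity by completing a system to a larger one.

\section{Formal fibres}

Throughout, $X$ is a compact connected manifold without boundary of dimension
$n\geq1$. Functions and vector bundles are smooth and complex, and $\D$ is the
ring of scalar differential operators on $X$. Modules are left modules unless
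stated otherwise. Since transposition is an anti-automorphism of $\D$, all
results have counterparts for right modules.

For a vector bundle $E$ let $\D(E)$ be the module of differential operators from
$E$ to the trivial line bundle. It is finitely generated and projective. The
homomorphisms $\D(F)\to\D(E)$ are the maps $Q\mapsto QP$, where $P$ is a
differential operator from $E$ to $F$. This is clear for trivial bundles and
passes to direct summands. We put
\[
  M_P=\D(E)/\D(F)P .
\]
For $U\subset X$ open, the homomorphisms $M_P\to C^\infty(U)$ are the smooth
solutions of $Pf=0$ over $U$, and likewise for distributions.

By a {\bf ring with coordinates} we mean a commutative $\Q$-algebra $R$ with
commuting derivations $\partial_1,\dots,\partial_n$ and elements $x_1,\dots,x_n$
such that $\partial_ix_j=\delta_{ij}$. We write $R\langle\partial\rangle$ for the
ring of operators $\sum f_\alpha\partial^\alpha$ with $f_\alpha\in R$. The main
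example is the ring $R_p$ of smooth germs at $p\in X$, with the coordinates of a
chart. The rings $R_p$ are the localizations of $C^\infty(X)$ at its maximal
ideals.

Let $\fp$ be a prime ideal of $R$, let $\kappa$ be the field of fractions of
$R/\fp$, and denote the image of $f\in R$ in $\kappa$ by $f(\fp)$. The Taylor
series
\[
  \hat f=\sum_\alpha \frac{(\partial^\alpha f)(\fp)}{\alpha!}\,y^\alpha
  \ \in\ \hO=\kappa[[y_1,\dots,y_n]]
\]
defines a ring homomorphism
$R\langle\partial\rangle\to\hD=\hO\langle\partial\rangle$, where $\partial_j$ acts
on $\hO$ as $\partial/\partial y_j$. The ring $\hD$ is a Noetherian domain. So it
has a skew field of fractions, and its modules have a rank. We write $\fm$ for
the maximal ideal of $\hO$, and $\hD_l$ for the operators of order $\leq l$.

\begin{Definition}
The {\bf formal fibre} at $\fp$ of an $R\langle\partial\rangle$-module $M$ is
$\widehat M_\fp=\hD\otimes_{R\langle\partial\rangle}M$. For a $\D$-module $M$ we
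write $\widehat M_p$ for the formal fibre of $R_p\otimes_{C^\infty(X)}M$ at the
maximal ideal of $R_p$. We call $M$ {\bf formally torsion} if $\widehat M_p$ has
rank zero for all $p\in X$.

A differential operator $P$ from $E$ to $F$ is {\bf nondegenerate} if its Taylor
series $\widehat P$ at each point of $X$ is an invertible matrix over the skew
field of fractions of $\hD$.
\end{Definition}

An operator is called flat at $p$ if its Taylor series at $p$ vanishes. Let $P$
be nondegenerate. Then $M_P$ is formally torsion. Moreover $QP=0$ implies that
$Q$ is flat everywhere, so the sequence
\begin{equation}\label{resolution}
  0\longrightarrow\D(F)\longrightarrow\D(E)\longrightarrow M_P\longrightarrow0
\end{equation}
is exact.

\begin{Example}\label{examples}
\begin{enumerate}
\item[(i)] For a left ideal $I$, the module $\D/I$ is formally torsion if and
only if for each $p$ some element of $I$ is not flat at $p$.
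\item[(ii)] Let $P$ be a square system. Assume that the determinant of its
principal symbol, formed with or without Douglis--Nirenberg weights, has a
nonzero Taylor series in $\C[[y]][\xi]$ at each point. Then $P$ is
nondegenerate, because the leading part of a relation among the rows of
$\widehat P$ would be a relation among the rows of the symbol.
\item[(iii)] Let $f$ be flat at $p$ with nonzero germ, and let
$M=\D/\D(1+f\partial_1)$. Then $\widehat M_p=0$, although $M$ does not vanish in
any neighborhood of $p$.
\end{enumerate}
\end{Example}

The last example shows that the formal fibres at points do not detect nonzero
modules. Those at prime ideals do.

\begin{Proposition}\label{detect}
Let $R$ be a ring with coordinates and $N\neq0$ a finitely generated
$R\langle\partial\rangle$-module. Then $\widehat N_\fp\neq0$ for some prime ideal
$\fp$ of $R$.
\end{Proposition}

\begin{proof}
Passing to a quotient we may assume that $N$ is simple. Take $0\neq e\in N$ and a
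prime $\fp$ which is minimal over the annihilator of $e$ in $R$. Localize $R$ and
$N$ at $\fp$. Then $N$ is still simple, and every $f\in\fp$ has a power which
annihilates $e$. As $e$ generates $N$, it follows that $f$ acts locally
nilpotently on $N$.

Choose $g_1,\dots,g_c\in\fp$, with $c$ maximal, whose gradients are linearly
independent modulo $\fp$. Add $n-c$ of the $x_j$ to get a system with invertible
Jacobian, and let $D_1,\dots,D_n$ be the dual basis of $\sum R\partial_j$. The
$D_j$ commute. By maximality of $c$ we have $D_j\fp\subset\fp$ for $j>c$. Put
$\D'=R\langle D_{c+1},\dots,D_n\rangle$. The $g_j$ are central in $\D'$, so
$N_0=\{v\in N: g_1v=\dots=g_cv=0\}$ is a $\D'$-module. Kashiwara's lemma for the
Weyl algebra generated by $g_1,\dots,g_c,D_1,\dots,D_c$ (see \cite{Cou}) gives
\begin{equation}\label{kashiwara}
  N=\bigoplus_{\alpha\in\N^c}D^\alpha N_0 ,
\end{equation}
each $D^\alpha$ being injective on $N_0$. A $\D'$-submodule $N_1\subset N_0$
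yields the submodule $\bigoplus D^\alpha N_1$ of $N$. Hence $N_0$ is simple.

We claim that the submodule $\fp N_0$ vanishes. Otherwise $\fp N_0=N_0$, and any
nonzero $v\in N_0$ satisfies $v=bv$ for some $b\in\D'$ with coefficients in
$\fp$. Let $l$ be the order of $b$, and write all coefficients on the right. Then
$b^s$ is a sum of terms $D^\alpha\varphi_1\cdots\varphi_s$, where each $\varphi_i$
is a derivative of a coefficient of $b$ and there are at most $sl$
differentiations in total. So at least $s/2$ of the $\varphi_i$ carry at most
$2l$ differentiations. These belong to a fixed finite subset of $\fp$. Thus
$v=b^sv=0$ for large $s$, a contradiction. (Weight counts of this kind go back to
{\sc Levi} \cite{Lev}.)

So $N_0$ is a nonzero $\kappa$-vector space. The module
$R\langle\partial\rangle/\sum R\langle\partial\rangle g_j$ is free as a right
module over $\D'/\sum\D'g_j$, with basis $D^\alpha$, $\alpha\in\N^c$. By
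(\ref{kashiwara}) its tensor product with $N_0$ is $N$. The same freeness holds
with $\hO$ in place of $R$, and therefore
\[
  \widehat N_\fp=\bigoplus_{\alpha\in\N^c}D^\alpha\otimes(\hO\otimes_RN_0).
\]
Finally $\hO\otimes_RN_0=(\hO/\fp\hO)\otimes_\kappa N_0\neq0$, since the Taylor
series of the elements of $\fp$ lie in $\fm$.
\end{proof}

Next we need a quantitative form of the torsion property. Let
$\eps_0,\dots,\eps_r$ be the basis of $\hD^{r+1}$. We order the monomials
$y^\gamma\partial^\alpha\eps_i$ first by the weight $2|\alpha|-|\gamma|$, then
lexicographically by $(\gamma,\alpha)$, and then by $i$. Each nonzero element of
$\hD^{r+1}$ contains a largest monomial, its {\bf leading monomial}. Commuting
$\partial_j$ past $y_j$ produces a term of lower weight. Hence left multiplication
by $y^\gamma\partial^\alpha$ adds $(\gamma,\alpha)$ to the leading exponents. We
use the same order on $\hO$.

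Elements whose leading monomials are distinct and have $|\gamma|<s$ remain
linearly independent modulo $\fm^s\hD^{r+1}$. So for a subspace
$W\subset\hD_l^{r+1}$ we get
\begin{equation}\label{count}
  \dim_\kappa\ \hD_l^{r+1}/(W+\fm^s\hD_l^{r+1})\ \leq\
  \#\left\{y^\gamma\partial^\alpha\eps_i\,:\,
  \begin{array}{l}|\gamma|<s,\ |\alpha|\leq l,\\
  \text{not leading in }W\end{array}\right\}.
\end{equation}

\begin{Definition}
Generators $e_0,\dots,e_r$ of a $\hD$-module are called {\bf $\nu$-bounded} if
for each $i$ they satisfy a relation in $\hD_\nu^{r+1}$ whose leading monomial is
of the form $y^\beta\partial^\alpha\eps_i$ with $|\beta|\leq\nu$.
\end{Definition}

\begin{Proposition}\label{uniform}
Let $M$ be a formally torsion $\D$-module with generators $e_0,\dots,e_r$, and
let $K$ be a compact subset of a chart. Then there exist $\nu\in\N$ and finitely
many relations among the $e_i$ with the following property. In the module
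presented by these relations, the generators are $\nu$-bounded in the formal
fibre at every prime ideal of every $R_p$, $p\in K$.
\end{Proposition}

\begin{proof}
By compactness it suffices to treat the points $p'$ near a given $p\in K$. In
$\widehat M_p$ each $e_i$ is annihilated by some $q_i\neq0$. Finitely many
relations of $M$ suffice to express the elements $q_i\eps_i$. Let them be the
rows of a matrix $P$ of order $\mu$. For a prime $\fp$ of $R_{p'}$ let
\[
  W_l(\fp)\ \subset\ \hD_l^{r+1}/\fm^{4l+1}\hD_l^{r+1}
\]
be the span of the rows of all $y^\gamma\partial^\alpha\widehat P$ with
$|\alpha|\leq l-\mu$. It is the row space of a finite matrix of smooth functions
evaluated at $\fp$.

For a suitable constant $\mu'$, the space $W_l(p)$ contains all
$y^\gamma\partial^\alpha q_i\eps_i$ with $|\alpha|\leq l-\mu'$. By (\ref{count})
its codimension is $O(l^{2n-1})$. Fix $l$ so large that this codimension is less
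than $\binom{l+n}{n}\binom{2l+n}{n}$. A minor which does not vanish at $p$ is a
unit of $R_{p'}$ for $p'$ near $p$. Hence the same bound holds for the
codimension of $W_l(\fp)$.

Therefore $W_l(\fp)$ contains, for each $i$, an element $q\eps_i\neq0$ such that
$q$ has order $\leq l$ and polynomial coefficients of degree $\leq2l$. So there
is a relation of order $\leq l$ which differs from $q\eps_i$ by monomials with
$|\gamma|>4l$. These have weight $<-2l$, whereas the monomials of $q$ have weight
$\geq-2l$. Thus $\nu=2l$ will do.
\end{proof}

\section{Cyclic vectors over power series}

Let us first explain the idea for the Weyl algebra $A$ over $\C$. Denote by $B_k$
the span of the $x^\beta\partial^\alpha$ with $|\alpha|+|\beta|\leq k$. Let $M$ be
a torsion module with generators $e_i$, let $v_1,\dots,v_L$ span $\sum B_ke_i$,
and consider $m=\sum t_\lambda v_\lambda$ over the field $\C(t)$. The dimension of
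$B_k$ grows like $k^{2n}$, and that of $\sum B_{2k}e_i$ is $O(k^{2n-1})$. So for
large $k$ there is a relation $am=0$ with $0\neq a\in B_k\otimes\C(t)$.
Differentiation gives
\[
  a\,v_\lambda=-\frac{\partial a}{\partial t_\lambda}\,m .
\]
Hence $a$ annihilates all $B_ke_i$ modulo the submodule generated by $m$. As in
Joseph's proof of the Bernstein inequality (see \cite{Cou}), at most $k$
commutators with the $x_j$ and $\partial_j$ turn $a$ into a nonzero scalar. So $m$
generates $M\otimes\C(t)$, and a generic value of $t$ gives a generator of $M$.

For power series the relation $a$ might vanish to very high order. We therefore
use relations which hold only modulo the square of a suitable ideal.

In the following $\kappa$ is any field of characteristic zero, and $\widehat M$ is
a $\hD$-module with generators $e_0,\dots,e_r$. A derivation $\theta$ of $\kappa$
acts coefficientwise on $\hO$, $\hD$ and $\hD^{r+1}$. We call $\theta$
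{\bf admissible} if it preserves the module of relations among the $e_i$. It then
acts on $\widehat M$, with $\theta e_i=0$ and $\theta(av)=\theta(a)v+a\,\theta v$.

\begin{Proposition}\label{formal}
For given $n,r,\nu$ there is $k\in\N$ with the following property. Assume that
$e_0,\dots,e_r$ are $\nu$-bounded, and let
\[
  m=e_0+\sum_{i=1}^rc_ie_i,\qquad c_i\in\hD_k .
\]
Let $h$ be a unit of $\hO$, and let $V$ be the $\kappa$-span of the elements
$h\,y^\beta\partial^\alpha e_i$ with $|\alpha|,|\beta|\leq k$ and $1\leq i\leq r$.
Assume that $V$ has a subspace $V'$ of codimension $\leq n$ each element of which
is of the form $\theta m$ with $\theta$ admissible. Then $m$ generates
$\widehat M$.
\end{Proposition}

\begin{proof}
Suppose that $N=\widehat M/\hD m\neq0$, and write $\bar v$ for the class of $v$ in
$N$. The module $N$ is generated by $\bar e_1,\dots,\bar e_r$. Define ideals
\[
  \fa_j=\{f\in\hO: f\,\hD_j\,\bar e_i=0\ \text{ for }1\leq i\leq r\}.
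\]
Commuting $f$ past the derivations one sees that $f\in\fa_j$ if and only if
$\partial^\alpha f\in\fa_0$ for all $|\alpha|\leq j$. Put $\fa=\fa_k$. This is a
proper ideal, and it also annihilates $\bar e_0=-\sum c_i\bar e_i$. By the above
description and the Leibniz rule,
\begin{equation}\label{ideals}
  \partial^\alpha\fa_{2k}\subset\fa\quad\text{for }|\alpha|\leq k,
  \qquad\quad \fa^2\subset\fa_{2k}.
\end{equation}
Let $d$ be the Krull dimension of $\hO/\fa$. For a finitely generated
$\hO$-module $Q$ of dimension $\leq d$ put
\[
  \operatorname{mult}Q=\lim_{s\to\infty}s^{-d}\dim_\kappa Q/\fm^sQ .
\]
This number is additive on short exact sequences, and
$\operatorname{mult}\hO/\fa>0$ (see \cite[\S\S13, 14]{Mat}). We estimate it in two
ways for
\[
  Q=\sum_{i=0}^r\hD_{2k}e_i\Big/\sum_{i=0}^r\hD_{2k}\,\fa^2e_i .
\]
Note that $\hD_l/\hD_l\mathfrak b$, for any ideal $\mathfrak b$, is filtered by
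$\binom{l+n}{n}$ copies of $\hO/\mathfrak b$. In particular $Q$ has dimension
$\leq d$. There is a natural map $Q\to N$.

\medskip
{\it Lower bound.} Choose $w_1,\dots,w_n\in V$ which together with $V'$ span $V$.
Consider the $\hO$-linear map
\[
  \Phi:\hD_k\to Q^{n+1},\qquad a\mapsto(am,aw_1,\dots,aw_n).
\]
Let $\Phi(a)=0$. Then $a\bar w_j=0$ for all $j$, and
$am=\sum\partial^\alpha f_{\alpha i}\,e_i$ with $f_{\alpha i}\in\fa^2$. For
admissible $\theta$ this gives
\[
  \theta(a)\,m+a\,\theta m=\sum\partial^\alpha\theta(f_{\alpha i})\,e_i .
\]
As $\theta(\fa^2)\subset\fa$, the right hand side vanishes in $N$. Hence
$a\bar w=0$ for all $w\in V'$, and so for all $w\in V$.

Write $ah=\sum_{|\gamma|\leq k}\partial^\gamma f_\gamma$. This operator annihilates
all $y^\beta\partial^\alpha\bar e_i$ with $|\alpha|,|\beta|\leq k$ and $i\geq1$. So
its iterated commutators with at most $k$ of the $y_j$ annihilate
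$\partial^\alpha\bar e_i$. By descending induction on $|\gamma|$ we get
$f_\gamma\partial^\alpha\bar e_i=0$, that is $f_\gamma\in\fa$. Since $h$ is a unit,
we have shown $\ker\Phi\subset\hD_k\fa$. Thus $\hD_k/\hD_k\fa$ is a subquotient of
$Q^{n+1}$, and
\begin{equation}\label{lower}
  \binom{k+n}{n}\operatorname{mult}\hO/\fa\ \leq\ (n+1)\operatorname{mult}Q .
\end{equation}

{\it Upper bound.} Let $\Lambda\subset\N^n$ be the set of exponents which are not
leading exponents of elements of $\fa$. Put
\[
  \ell(s)=\#\{\gamma\in\Lambda:|\gamma|<s\},\qquad
  \ell_j(s)=\#\{\gamma\in\Lambda:|\gamma|<s,\ \gamma_j=0\}.
\]
The monomials counted by $\ell(s)$ are independent modulo $\fa+\fm^s$, so
$\ell(s)\leq\dim\hO/(\fa+\fm^s)$. By squaring an element of $\fa$ we see:
\begin{equation}\label{half}
  \text{if }\lfloor\gamma/2\rfloor\notin\Lambda,\text{ then }\gamma
  \text{ is a leading exponent of }\fa^2 .
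\end{equation}
Here the integer part is taken in each component.

Let $\gamma\in\Lambda$ with $\gamma_j=0$, and let $\gamma'$ arise from $\gamma$ by
changing the $j$-th entry to some $b\in\{0,\dots,k\}$. Then $\gamma'$ is not the
leading exponent of any $f\in\fa_{2k}$, for otherwise $\partial_j^bf\in\fa$ would
have leading exponent $\gamma$. By (\ref{ideals}) and (\ref{half}) it follows that
$\lfloor\gamma'/2\rfloor\in\Lambda$. Consequently
\begin{equation}\label{thick}
  (k+1)\,\ell_j(s)\leq2^n\,\ell(s+k).
\end{equation}

Now apply (\ref{count}) to the kernel $W$ of $\hD_{2k}^{r+1}\to Q$. Let
$y^\gamma\partial^\alpha\eps_i$ be a monomial with $|\gamma|<s$ and
$|\alpha|\leq2k$ which is not leading in $W$. By (\ref{half}) we have
$\lfloor\gamma/2\rfloor\in\Lambda$. Since the generators are $\nu$-bounded, one of
the following two cases must occur.
\begin{enumerate}
\item[(a)] $|\alpha|>2k-\nu$, or $\alpha_j<\nu$ for some $j$. There are
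$O(k^{n-1})$ such $\alpha$, and at most $2^n\ell(s)$ choices of $\gamma$.
\item[(b)] $\gamma_j<\nu$ for some $j$. There are $O(k^n)$ choices of $\alpha$.
As $\Lambda$ is stable under lowering entries, there are at most
$2^n\nu\sum_j\ell_j(s)$ choices of $\gamma$.
\end{enumerate}
Together with (\ref{thick}) this gives
$\dim Q/\fm^sQ\leq Ck^{n-1}\ell(s+k)$, where $C$ depends only on $n,r,\nu$. Letting
$s\to\infty$ we obtain
\[
  \operatorname{mult}Q\leq Ck^{n-1}\operatorname{mult}\hO/\fa .
\]
For large $k$ this contradicts (\ref{lower}).
\end{proof}

\section{Generic parameters}

Admissible derivations will come from differentiating with respect to
parameters. For this we must know that, for generic values of the parameters,
a prime ideal imposes at most $n$ independent conditions on them. For maximal
ideals this is a consequence of Sard's theorem. To reach all prime ideals we
need a criterion for membership in the radical of an ideal of smooth functions.

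Recall that every $f\in C_c^\infty(\R^n)$ has an almost analytic extension, that
is, an extension $\tilde f\in C_c^\infty(\C^n)$ such that $\db\tilde f$ vanishes to
infinite order on $\R^n$ (see \cite{MS}). The following proof adapts the weighted
integral formulas of \cite{Ber,And} to such extensions.

\begin{Lemma}\label{division}
Let $F_1,\dots,F_c,g\in C_c^\infty(\R^n)$ have almost analytic extensions with
$|\tilde g|^2\leq C|\tilde F|$ on $\C^n$. Then $g^{8(n+1)}$ lies in the ideal of
$C^\infty(\R^n)$ generated by $F_1,\dots,F_c$.
\end{Lemma}

\begin{proof}
We consider differential forms in $\zeta\in\C^n$ depending on $x\in\R^n$. Let
$\iota$ be the contraction with $\sum(\zeta_j-x_j)\,\partial/\partial\zeta_j$ and
put $\nabla=\iota-\db$. This is an antiderivation with $\nabla^2=0$. For
$\zeta\neq x$ the forms
\[
  b=\frac{\sum(\bar\zeta_j-x_j)\,d\zeta_j}{|\zeta-x|^2},\qquad
  u=\sum_{j=0}^{n-1}b\wedge(\db b)^j
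\]
satisfy $\iota b=1$ and $\nabla u=1$. Let $W=\sum_jW_{j,j}$ be a compactly
supported $C^1$ form with $\nabla W=0$, where the indices denote bidegree. Then
$\nabla(u\wedge W)=W$ for $\zeta\neq x$. Stokes' theorem outside a small ball
around $x$ gives the Bochner--Martinelli formula
\begin{equation}\label{BM}
  W_{0,0}\big|_{\zeta=x}=c_n\int_{\C^n}W_{n,n}
\end{equation}
with a universal constant $c_n$.

Put $G=\tilde g^8$ and $k_i=G\,\overline{\tilde F_i}/|\tilde F|^2$, with $k_i=0$
where $\tilde F=0$. By assumption the derivatives of $k_i$ of order $j\leq2$ are
$O(|\tilde F|^{3-j})$. So $k_i$ is of class $C^2$, and $\sum k_i\tilde F_i=G$.

Since $|\zeta-x|\geq|\operatorname{Im}\zeta|$, multiplication by a function which
vanishes to infinite order for $\operatorname{Im}\zeta=0$ removes the
singularities of $b$ and $u$. Hence
\[
  w=\nabla(Gu)=G-\db G\wedge u
\]
is smooth in $(\zeta,x)$, and $\nabla w=0$. For the same reason the $(1,0)$-forms
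\[
  H_i=\sum_j\Big(\int_0^1\frac{\partial\tilde F_i}{\partial\zeta_j}(z_\tau)\,d\tau\Big)d\zeta_j
  +\Big(\sum_j(\bar\zeta_j-x_j)\int_0^1
  \frac{\partial\tilde F_i}{\partial\bar\zeta_j}(z_\tau)\,d\tau\Big)\,b ,
\]
where $z_\tau=x+\tau(\zeta-x)$, are smooth in $(\zeta,x)$. They satisfy
$\iota H_i=\tilde F_i(\zeta)-F_i(x)$.

Now let $W=w-\nabla\sum k_iH_i$. This form is $\nabla$-closed, of class $C^1$,
and supported in a compact set which does not depend on $x$. All its
$x$-derivatives are continuous, and
\[
  W_{0,0}=\sum_ik_i(\zeta)F_i(x).
\]
Apply (\ref{BM}) to $W^{n+1}$. The left hand side is $g(x)^{8(n+1)}$. For reasons
of degree, each term of $(W^{n+1})_{n,n}$ contains the factor $W_{0,0}$. So the
right hand side is a combination of the $F_i(x)$ with smooth coefficients.
\end{proof}

\begin{Proposition}\label{sard}
Let $U\subset\R^n$ be open, $K\subset U$ compact, and let $\mathcal S$ be a
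countable subset of $C^\infty(U)[t_1,\dots,t_L]$. Then almost every $t^0\in\C^L$
has the following property. For every $p\in K$ and every prime ideal $\fp$ of
$R_p$, the vectors
\[
  \Big(\frac{\partial F}{\partial t_\lambda}(\cdot,t^0)(\fp)\Big)_{1\leq\lambda\leq L},
  \qquad F\in\mathcal S,\quad F(\cdot,t^0)\in\fp,
\]
span a subspace of $\kappa^L$ of dimension at most $n$.
\end{Proposition}

\begin{proof}
Fix $F=(F_1,\dots,F_{n+1})$ in $\mathcal S^{n+1}$ and $n+1$ of the parameters,
say $t'=(t_1,\dots,t_{n+1})$. Let $g=\det\partial F/\partial t'$. There are
countably many such choices. So it suffices to show that, for almost all $t$, a
power of $g(\cdot,t)$ lies near $K$ in the ideal generated by the $F_i(\cdot,t)$.

Cut off the coefficients of $F$ outside a neighborhood of $K$ and extend them
almost analytically. We get polynomials $\tilde F_i(\zeta,t)$ in $t$, and
$\tilde g=\det\partial\tilde F/\partial t'$ is an almost analytic extension of $g$.
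Let $t$ vary in a fixed ball. For small $\epsilon>0$ let $Z_\epsilon$ be the set of
those $t$ for which
\[
  |\tilde g(\zeta,t)|\geq\epsilon\quad\text{and}\quad|\tilde F(\zeta,t)|\leq\epsilon^2
  \qquad\text{for some }\zeta .
\]
Cover the supports of the coefficients by $O(\epsilon^{-4n})$ balls of radius
$\epsilon^2$. If $t\in Z_\epsilon$, then $|\tilde g|\geq\epsilon/2$ and
$|\tilde F|\leq C\epsilon^2$ at one of the centers.

Fix a center and the parameters other than $t'$. The polynomial map
$t'\mapsto\tilde F$ has real Jacobian $|\tilde g|^2$. By B\'ezout's theorem, each
value has a bounded number of preimages with $\tilde g\neq0$. By the area formula,
the set of $t'$ in question therefore has measure $O(\epsilon^{4(n+1)-2})$.
Summing over the centers we find that $Z_\epsilon$ has measure $O(\epsilon^2)$.

By the Borel--Cantelli lemma almost every $t$ lies in only finitely many of the
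sets $Z_{2^{-j}}$. For such $t$ we have
$|\tilde g(\cdot,t)|^2\leq C_t|\tilde F(\cdot,t)|$, and Lemma \ref{division} gives
the claim.
\end{proof}

\section{The cyclic vector theorem}

We can now combine the preceding results.

\begin{Theorem}\label{cyclic}
Let $M$ be a formally torsion $\D$-module with generators $e_0,\dots,e_r$. Then
there exist $c_1,\dots,c_r\in\D$ such that $M$ is generated by the single element
$e_0+c_1e_1+\dots+c_re_r$.
\end{Theorem}

\begin{proof}
Cover $X$ by finitely many compact sets $K_j$ lying in charts $U_j$. Choose
$\chi_j\in C_c^\infty(U_j)$ equal to $1$ near $K_j$. It suffices to treat a module
which maps onto $M$. So by Proposition \ref{uniform} we may assume that $M$ is
presented by a finite matrix $P$, and that in the $j$-th chart the generators are
$\nu$-bounded at all primes of all $R_p$ with $p\in K_j$.

Take $k$ from Proposition \ref{formal}. Let $v_1,\dots,v_L$ be the list of all
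elements
\[
  \chi_j\,x^\beta\partial^\alpha e_i,\qquad|\alpha|,|\beta|\leq k,\quad1\leq i\leq r,
\]
formed in all the charts, and put $m_t=e_0+\sum t_\lambda v_\lambda$. Let
$\mathcal S_j\subset C^\infty(U_j)[t]$ be the $\Q$-algebra generated by the
$t_\lambda$ and by all derivatives of the coefficients of $P$ and of the operators
which define the $v_\lambda$. It is countable and stable under all derivatives in
$x$ and $t$. Choose $t^0$ such that Proposition \ref{sard} applies to all
$\mathcal S_j$ and $K_j$. We claim that $m=m_{t^0}$ generates $M$.

Suppose that $N=M/\D m\neq0$. Then $R_p\otimes N\neq0$ for some $p$, say
$p\in K_j$. By Proposition \ref{detect} there is a prime $\fp$ of $R_p$ with
$\widehat N_\fp\neq0$. Consider the homomorphism
\[
  \operatorname{ev}:\mathcal S_j\to\kappa,\qquad F\mapsto F(\cdot,t^0)(\fp).
\]
For $\mu\in\kappa^L$ the map
\[
  \theta_\mu=\sum_\lambda\mu_\lambda\,\operatorname{ev}\circ\frac{\partial}{\partial t_\lambda}
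  :\ \mathcal S_j\to\kappa
\]
is a derivation. By Proposition \ref{sard} it vanishes on the kernel of
$\operatorname{ev}$ for all $\mu$ in a subspace of codimension $\leq n$. For these
$\mu$ it descends to the subring $\operatorname{ev}(\mathcal S_j)$ of $\kappa$. In
characteristic zero it then extends to a derivation $\theta$ of $\kappa$.

Derivatives in $x$ and $t$ commute. Hence $\theta$ acts on the Taylor series at
$\fp$ of any $F\in\mathcal S_j$ in the same way as
$\sum\mu_\lambda\partial/\partial t_\lambda$. In particular $\theta\widehat P=0$, so
$\theta$ is admissible for $\widehat M_\fp$, and
\[
  \theta m=\sum_\lambda\mu_\lambda v_\lambda\qquad\text{in }\widehat M_\fp .
\]
The $v_\lambda$ which belong to the $j$-th chart become
$(x(\fp)+y)^\beta\partial^\alpha e_i$ in $\widehat M_\fp$. They span the space $V$
of Proposition \ref{formal}, with $h=1$. Taking $\mu$ supported on the
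corresponding indices, we see that the hypothesis on $V'$ is fulfilled. Thus $m$
generates $\widehat M_\fp$, which contradicts $\widehat N_\fp\neq0$.
\end{proof}

From now on $\Delta$ denotes the Laplacian of some metric on $X$. We will use
the following remark several times. Let $a_0,\dots,a_s\in\D^N$ be such that at no
point all of them are flat. If $2l$ exceeds their orders, then
\begin{equation}\label{separate}
  a_0+\Delta^la_1+\dots+\Delta^{sl}a_s\quad\text{is nowhere flat}.
\end{equation}
Indeed, at each point the nonzero Taylor series among the summands have distinct
orders, because orders add in $\hD$.

\begin{Corollary}\label{two}
Let $I=\D a_1+\dots+\D a_s$, $s\geq2$, be a left ideal such that $\D/I$ is
formally torsion and all $\widehat I_p$ have rank one. Then $I$ is generated by two
elements
\[
  a_1+\sum_{j\geq3}c_ja_j,\qquad a_2+\sum_{j\geq3}c_j'a_j .
\]
In particular, taking $I=\D$, the ring $\D$ has stable rank at most two.
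\end{Corollary}

\begin{proof}
By (\ref{separate}) the element $q=a_1+\sum_{j\geq2}\Delta^{(j-1)l}a_j$ is nowhere
flat for large $l$. Its class in $\widehat I_p$ maps to a nonzero element of $\hD$,
so it is not a torsion element. Hence $I/\D q$ is formally torsion. It is generated
by $a_2,\dots,a_s$, and so by Theorem \ref{cyclic} by one element
$q'=a_2+\sum_{j\geq3}c'_ja_j$. Then $q-\Delta^lq'$ and $q'$ generate $I$.
\end{proof}

\begin{Corollary}\label{scalar}
Let $P$ be a nondegenerate differential operator from $E$ to $F$. Then there exist
$L_1,L_2\in\D$, a differential operator $S$ from $E$ to functions and a
differential operator $S'$ from functions to $E$ with the following property. Over
every open subset of $X$, the operators $S$ and $S'$ are mutually inverse bijections
between the solutions of
\[
  Pf=0\qquad\text{and those of}\qquad L_1h=L_2h=0 .
\]
This holds for smooth solutions and for distributions.
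\end{Corollary}

\begin{proof}
By Theorem \ref{cyclic} we have $M_P\cong\D/I$. Schanuel's lemma and
(\ref{resolution}) give $I\oplus\D(E)\cong\D\oplus\D(F)$. So $I$ is finitely
generated and all $\widehat I_p$ have rank one. By Corollary \ref{two} it has two
generators $L_1,L_2$. Let $S$ and $S'$ be lifts of the isomorphism
$\D/I\to M_P$ and of its inverse, and take homomorphisms into functions or
distributions.
\end{proof}

For algebraic coefficients the analysis of Section 3 is not needed, and we obtain
the following statement.

\begin{Theorem}\label{affine}
Let $Y$ be a smooth irreducible affine variety of dimension $n\geq1$ over a field
$k_0$ of characteristic zero. Then every finitely generated torsion
$\D(Y)$-module is cyclic, and every left ideal of $\D(Y)$ is generated by two
elements.
\end{Theorem}

\begin{proof}
The second claim follows from the first, applied to $I/\D(Y)q$ with $0\neq q\in I$.
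For the first we may assume $M=\bigoplus_{i=0}^r\D(Y)/\D(Y)q_i$ with $q_i\neq0$.
Cover $Y$ by finitely many open sets $U=\{h\neq0\}$ with \'etale coordinates $x$.
On $U$ the derivatives of a nonzero coefficient of $q_i$ generate a nonzero
differential ideal, which must be the unit ideal. So finitely many of them do, and
the generators $e_i$ are $\nu$-bounded at all primes, with a uniform $\nu$.

Take $k$ from Proposition \ref{formal}. Define $m_t$ as before, using the elements
$h^sx^\beta\partial^\alpha e_i$, where $s$ is so large that these operators are
regular on $Y$. If $m_t$ does not generate $M\otimes k_0(t)$, then by Proposition
\ref{detect} the quotient has a nonzero formal fibre at a prime $\fp$ of some
$\mathcal O(U)\otimes k_0(t)$. This ring is regular of dimension $n$, so
$\fp/\fp^2$ has rank at most $n$. The map which sends $F\in\fp$ to its gradient in
$t$, evaluated at $\fp$, factors through $\fp/\fp^2$. Hence these gradients span a
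space of dimension $\leq n$. The last part of the proof of Theorem \ref{cyclic} now
gives a contradiction, with the Taylor series of $h^s$ as the unit in Proposition
\ref{formal}.

So each $e_i$ is a multiple of $m_t$ over $k_0(t)$. Finally specialize $t$ to a point
of $k_0^L$ at which the denominators do not vanish.
\end{proof}

\section{Equivalence of systems}

The system in Corollary \ref{scalar} is overdetermined. We now want to obtain a
square system and to keep track of right hand sides.

\begin{Definition}
Two differential operators $P$ from $E$ to $F$ and $P'$ from $E'$ to $F'$ are called
{\bf equivalent} if there exist differential operators
\[
  S:E\to E',\quad S':E'\to E,\quad T:F\to F',\quad T':F'\to F,
\]
and $H:F\to E$, $H':F'\to E'$, such that
\begin{equation}\label{equiv}
\begin{aligned}
  P'S&=TP, & S'S&=1-HP, & T'T&=1-PH,\\
  PS'&=T'P', & SS'&=1-H'P', & TT'&=1-P'H'.
\end{aligned}
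\end{equation}
\end{Definition}

Equivalent operators have isomorphic kernels and cokernels over every open set.
Explicitly, if $P'f'=Tg$, then $f=S'f'+Hg$ solves $Pf=g$.

The relations (\ref{equiv}) say that the complexes $\D(F)\to\D(E)$ and
$\D(F')\to\D(E')$ are homotopy equivalent. Any two projective resolutions of a module
are homotopy equivalent. So our task is to find small resolutions of $M_P$, and for
this we need a cancellation theorem. Its proof is the classical one of {\sc Bass}
\cite{Bas}, with Theorem \ref{cyclic} as the new ingredient.

\begin{Proposition}\label{cancel}
Let $K=\D\oplus K_0$, where $K_0$ is finitely generated and projective and has a
nonzero formal fibre at every point of $X$. If
$K\oplus\D^j\cong K_1\oplus\D^j$ for some $j$, then $K\cong K_1$.
\end{Proposition}

\begin{proof}
The modules $K\oplus\D^i$ are of the same form as $K$, so we may assume $j=1$. Then
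$K_1\cong(K\oplus\D)/\D z$ for an element
\[
  z=(a,v,b)\in\D\oplus K_0\oplus\D
\]
which is unimodular, that is, mapped to $1$ by some homomorphism to $\D$. It suffices
to move $z$ to $(0,0,1)$ by automorphisms of $K\oplus\D$.

Realize $K_0$ as a direct summand of $\D^N$. Applying (\ref{separate}) to its
generators we find a nowhere flat element $w\in K_0$. As $z$ is unimodular, at no
point are $v$, $aw$ and $bw$ all flat. Comparing orders as in (\ref{separate}), we see
that $v+a\Delta^lw+b\Delta^{2l}w$ is nowhere flat for large $l$. Replacing $v$ by this
element is an automorphism, so we may assume that $v$ is nowhere flat.

Let $J$ be the right ideal generated by the components of $v$. It is the set of values
at $v$ of homomorphisms $K_0\to\D$. The right module $\D/J$ is formally torsion. By
unimodularity it is generated by $a$ and $b$. According to Theorem \ref{cyclic} it is
generated by $a+bc$ for some $c\in\D$. After the automorphism which replaces $a$ by
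$a+bc$, the element $u=(a,v)$ is unimodular in $K$. Now two more elementary
automorphisms move $(u,b)$ first to $(u,1)$ and then to $(0,1)$.
\end{proof}

\begin{Lemma}\label{split}
For every vector bundle $G$ of rank $r\geq2$, the module $\D(G)$ is of the form
considered in Proposition \ref{cancel}.
\end{Lemma}

\begin{proof}
Give $X$ a real analytic structure and realize $G$ as an analytic subbundle of a
trivial bundle. Projecting $r$ suitable constant sections onto $G$, we get an analytic
bundle map $P:X\times\C^r\to G$ which is invertible at one point. As $X$ is connected,
its determinant is nowhere flat, so $P$ is nondegenerate. By Theorem \ref{cyclic} we
have $M_P\cong\D/I$, and Schanuel's lemma gives
\[
  \D(G)\oplus\D\cong\D^r\oplus I .
\]
Hence $I$ is finitely generated and projective, with formal fibres of rank one. Since
$r\geq2$, Proposition \ref{cancel} applies to $\D^{r-1}\oplus I$ and shows
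$\D(G)\cong\D^{r-1}\oplus I$.
\end{proof}

\begin{Corollary}
Let $E$ and $F$ be stably isomorphic vector bundles of rank $\geq2$. Then there is a
differential operator from $E$ to $F$ which has a two-sided differential inverse.
\end{Corollary}

\begin{proof}
Proposition \ref{cancel} and Lemma \ref{split} give $\D(E)\cong\D(F)$.
\end{proof}

For instance, the maximal complex subbundle of the tangent bundle of
$S^5\subset\C^3$ is stably trivial but not trivial. Nevertheless its sections
correspond bijectively, by differential operators, to pairs of functions.

We arrive at the main theorem.

\begin{Theorem}\label{reduction}
Let $P$ be a nondegenerate differential operator from $E$ to $F$. Let $E'$ and $F'$
be any vector bundles of rank $\geq2$ with
\[
  [E']-[F']=[E]-[F]\qquad\text{in }K^0(X).
\]
Then $P$ is equivalent to a nondegenerate differential operator $P'$ from $E'$ to
$F'$. In particular, if $E$ and $F$ are stably isomorphic, then $P$ is equivalent to a
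system of two equations for two functions.
\end{Theorem}

\begin{proof}
The module $M_P$ is cyclic by Theorem \ref{cyclic}, and $\D(E')$ has a free summand by
Lemma \ref{split}. So there is a surjection $\D(E')\to M_P$. By Schanuel's lemma and
(\ref{resolution}), its kernel $K_1$ satisfies
\[
  K_1\oplus\D(E)\cong\D(F)\oplus\D(E').
\]
The bundles $F\oplus E'$ and $F'\oplus E$ are stably isomorphic. Adding a complement
of $E$ we conclude that $K_1\oplus\D^j\cong\D(F')\oplus\D^j$ for some $j$. Lemma
\ref{split} and Proposition \ref{cancel} now give $K_1\cong\D(F')$.

Thus we have a second projective resolution
\[
  0\longrightarrow\D(F')\longrightarrow\D(E')\longrightarrow M_P\longrightarrow0 .
\]
Its first map is given by a differential operator $P'$, which is then equivalent to
$P$. Since $M_{P'}\cong M_P$ is formally torsion and $E'$, $F'$ have the same rank,
$P'$ is nondegenerate.
\end{proof}

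\section{Ellipticity and the index}

Let $0\leq\delta<\rho\leq1$ and $\rho+\delta\geq1$. Fix a Riemannian metric and metric
connections on the bundles. In \cite{Pfl} an operator
$A\in\Psi^\infty_{\rho,\delta}$ is called {\bf elliptic} if its normal symbol has a
two-sided inverse for the product $\#$ of the calculus, up to symbols of negative
order. It is shown there that this holds if and only if $A$ has a parametrix in
$\Psi^\infty_{\rho,\delta}$. We use the word in this sense. An elliptic operator is
Fredholm on smooth sections.

\begin{Proposition}\label{parametrix}
Every elliptic differential operator $P$ is nondegenerate. An operator $P'$ which is
equivalent to $P$ is elliptic and has the same index. If $P$ has a classical
parametrix, then so has $P'$.
\end{Proposition}

\begin{proof}
Let $B$ be a parametrix of $P$ and let $p\in X$. Consider the symbols all of whose
derivatives decrease rapidly along the fibre $T_p^*X$. The terms of the asymptotic
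expansion of $a\#b$ are bidifferential in $a$ and $b$. Hence these symbols form a
two-sided ideal $\mathcal J$ for $\#$, which contains the smoothing symbols. The
symbol of a differential operator lies in $\mathcal J$ if and only if the operator is
flat at $p$.

Suppose that $\widehat Q\widehat P=0$ for a row $\widehat Q$ over $\hD$. By Borel's
lemma $\widehat Q$ is the Taylor series of a differential operator $Q$. Then $QP$ is
flat at $p$. Since $Q=QPB$ modulo smoothing operators, the symbol of $Q$ lies in
$\mathcal J$, so $\widehat Q=0$. In the same way the columns of $\widehat P$ satisfy no
relation. Hence $P$ is nondegenerate.

By (\ref{equiv}) the operator $B'=SBT'+H'$ is a parametrix of $P'$. The kernels and
cokernels of $P$ and $P'$ are isomorphic, so the indices agree.
\end{proof}

Together with Theorem \ref{reduction} this gives

\begin{Theorem}\label{elliptic}
Every elliptic differential operator between stably isomorphic vector bundles over $X$
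is equivalent to an elliptic system of two differential equations for two functions.
\end{Theorem}

If $P$ has an invertible principal symbol and $X$ has Euler characteristic zero, the
condition on the bundles is automatic: one evaluates the principal symbol on a nowhere
vanishing $1$-form.

Let us compare this with the classical theory. Consider an $N\times N$ system which is
elliptic in the ordinary sense or in the sense of \cite{DN}. Its principal symbol is a
map $a:S^*X\to GL_N(\C)$, and by \cite{AS} its index is
\begin{equation}\label{ASformula}
  \pm\int_{S^*X}\operatorname{ch}(a)\ \pi^*\operatorname{Td}(TX\otimes\C).
\end{equation}
The class $\operatorname{ch}(a)$ has no components of degree greater than $2N-1$.
Integrating over the fibres of $\pi:S^*X\to X$ we see that the index vanishes if
$2N-1<n-1$. For $N=2$ this is the case from dimension five on. The next theorem shows
that this restriction disappears for the general notion of ellipticity, and that the
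number two in Theorem \ref{elliptic} is optimal.

\begin{Theorem}\label{index}
Let $X$ be oriented and of even dimension $n\geq4$. Then there is a system $P'$ of two
differential equations for two functions on $X$ which has a classical parametrix and
nonzero index. It is not equivalent to a single equation for one function. If
$n\geq6$, it is not equivalent to any $2\times2$ system which is elliptic in the sense
of Douglis and Nirenberg.
\end{Theorem}

\begin{proof}
Let $D:\Lambda^+\to\Lambda^-$ be the signature operator. Pull back a bundle on $S^n$
with nonzero top Chern character by a map which collapses the complement of a ball. Let
$V$ be the resulting bundle and $r$ its rank. Using twisted signature operators put
\[
  P=D_V\oplus(D_{\C^r})^* .
\]
By \cite{AS} its index is $2^{n/2}\int_X\operatorname{ch}_{n/2}(V)\neq0$. The difference
of the classes of the two bundles between which $P$ acts is
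$([\Lambda^+]-[\Lambda^-])([V]-r)$. It vanishes, because the second factor is supported
in a ball over which $\Lambda^+$ and $\Lambda^-$ are isomorphic. So Theorem
\ref{reduction} and Proposition \ref{parametrix} provide $P'$. The last claim follows
from (\ref{ASformula}).

Suppose that $P'$ is equivalent to a scalar operator $A$. Then $A$ has a classical
parametrix $B$ and nonzero index. For $\xi\in S^*X$ let $\operatorname{ord}_\xi A$ be the
largest degree of a homogeneous component of the symbol of $A$ which is not flat at
$\xi$, and likewise for $B$. Both functions are lower semicontinuous in $\xi$. Since
rings of formal power series have no zero divisors, the product expansion gives
\[
  \operatorname{ord}_\xi A+\operatorname{ord}_\xi B=0 .
\]
So both functions are constant on the connected space $S^*X$. The components of higher
degree are flat everywhere and hence zero, and the product of the two leading components
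is $1$. Thus $A$ is elliptic in the ordinary sense. By (\ref{ASformula}) its index
vanishes, a contradiction.
\end{proof}

\begin{Note}
Our results concern differential operators. We do not know whether the algebra of
pseudodifferential operators modulo smoothing ones also has stable rank at most two.
Moreover, the proof shows that almost every member of an explicit finite-dimensional
family is a cyclic vector, but it gives no bound for the order of the reduced system.
\end{Note}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{And} M.~Andersson, \emph{Integral representation with weights I},
Math. Ann. {\bf 326} (2003), 1--18.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators III},
Ann. of Math. {\bf 87} (1968), 546--604.

\bibitem{Bas} H.~Bass, \emph{$K$-theory and stable algebra},
Publ. Math. IH\'ES {\bf 22} (1964), 5--60.

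\bibitem{Ber} B.~Berndtsson, \emph{A formula for interpolation and division in $\C^n$},
Math. Ann. {\bf 263} (1983), 399--418.

\bibitem{CL} N.~Caro-Tuesta and D.~Levcovitz, \emph{Module structure of certain rings of
differential operators}, Algebr. Represent. Theory {\bf 23} (2020).

\bibitem{Cou} S.~C. Coutinho, \emph{A primer of algebraic $D$-modules},
Cambridge University Press, 1995.

\bibitem{CH} S.~C. Coutinho and M.~P. Holland, \emph{Module structure of rings of
differential operators}, Proc. London Math. Soc. (3) {\bf 57} (1988), 417--432.

\bibitem{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers
r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DN} A.~Douglis and L.~Nirenberg, \emph{Interior estimates for elliptic systems
of partial differential equations}, Comm. Pure Appl. Math. {\bf 8} (1955), 503--538.

\bibitem{Gro} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

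\bibitem{Kat} N.~M. Katz, \emph{A simple algorithm for cyclic vectors},
Amer. J. Math. {\bf 109} (1987), 65--70.

\bibitem{Kol} E.~R. Kolchin, \emph{Differential algebra and algebraic groups},
Academic Press, 1973.

\bibitem{KST} K.~Krupchyk, W.~M. Seiler, and J.~Tuomela, \emph{Overdetermined elliptic
systems}, Found. Comput. Math. {\bf 6} (2006), 309--351.

\bibitem{Lev} H.~Levi, \emph{On the structure of differential polynomials and on their
theory of ideals}, Trans. Amer. Math. Soc. {\bf 51} (1942), 532--568.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory},
Cambridge University Press, 1986.

\bibitem{MS} A.~Melin and J.~Sj\"ostrand, \emph{Fourier integral operators with
complex-valued phase functions}, Lecture Notes in Math. 459, Springer, 1975, 120--223.

\bibitem{Pfl} M.~J. Pflaum, \emph{The normal symbol on Riemannian manifolds},
New York J. Math. {\bf 4} (1998), 97--125; arXiv:dg-ga/9612011.

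\bibitem{QR} A.~Quadrat and D.~Robertz, \emph{A constructive study of the module
structure of rings of partial differential operators},
Acta Appl. Math. {\bf 133} (2014), 187--234.

\bibitem{SK} M.~Sato and M.~Kashiwara, \emph{The determinant of matrices of
pseudo-differential operators}, Proc. Japan Acad. {\bf 51} (1975), 17--19.

\bibitem{Sta} J.~T. Stafford, \emph{Module structure of Weyl algebras},
J. London Math. Soc. (2) {\bf 18} (1978), 429--442.

\end{thebibliography}
\end{document}
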